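# Computing high order $H^1$- and $H^2$-conforming finite element approximations on simplices in nearly linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the finite element approximation of degree $p$ to a second order elliptic problem, on a shape regular simplicial mesh in any dimension $n$, can be computed to tolerance $\epsilon$ in $O(p^n\log^3p\,\log(1/\epsilon))$ arithmetic operations per element, together with $O(\log(1/\epsilon))$ applications of a preconditioner for linear elements. Up to logarithms, this is the number of unknowns. The same holds for the $C^1$ Morgan–Scott approximation of planar fourth order problems on meshes without nearly singular vertices. Both results rest on an explicit preconditioner whose condition number is independent of the mesh size and the degree, and which needs no local stiffness solves.

## 1. Introduction

A finite element space of degree $p$ on a simplicial mesh in $\mathbb R^n$ has about $p^n$ unknowns per element. Ideally, the Galerkin system would be solved at a comparable cost. Standard practice is far from this ideal: a dense element matrix has about $p^{2n}$ entries, and eliminating the interior unknowns takes about $p^{3n}$ operations.

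On quadrilaterals and hexahedra, the tensor product structure closes most of the gap, by means of low order surrogates [21], wavelets [7] or alternating direction methods [17]. On simplices, only the number of iterations is well understood. Substructuring gives polylogarithmic condition numbers [5], and vertex patches give uniformly bounded ones [22]. However, these methods assume exact solves on an element or a patch, and that is where the cost lies.

Sparse shape functions [6, 8] reduce the interior solve to sparse elimination on a lattice of indices, which costs about $p^3$ operations in two dimensions and $p^6$ in three. The solvers of [11] also need about $p^6$ operations on tetrahedra. Low order surrogates on triangles have numerical support [13], and efficient preconditioners exist for the mass matrix [2]. We know of no method for the stiffness matrix on triangles or tetrahedra whose cost is proved to be close to $p^n$.

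Fourth order problems inherit the difficulty. The $H^2$-conforming preconditioner of [3] again eliminates the interior unknowns. Ainsworth and Parker [4] showed that the $C^1$ approximation can be recovered from two Poisson problems and a Stokes-like problem, all posed on $C^0$ spaces. Their reduction makes a $C^1$ basis unnecessary, and leaves the cost of the $C^0$ solves as the main obstacle at high order.

Here we remove that obstacle. *We show that, apart from a lowest order solver, both the $H^1$-conforming approximation in any dimension and the planar $H^2$-conforming approximation can be computed in a number of operations proportional to the number of unknowns, up to logarithmic factors.* The idea is to build a multilevel method without coarse spaces. Averaging a polynomial over contractions of a simplex smooths it at any chosen length scale and never raises its degree. Such averages can be applied by short recurrences, and $O(\log p)$ of them reduce the stiffness matrix to mass matrices.

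The setting is described in Section 2. Section 3 treats a single simplex and Section 4 treats general meshes. Section 5 counts operations and proves the main results, Theorems 5.2 and 5.3. Section 6 discusses related work and limitations. Two estimates for averaging operators are proved in Appendix A.

## 2. Problem setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz polyhedron with a conforming, shape regular simplicial mesh $\mathcal T$. A *face* is any subsimplex of an element, vertices and elements included. A *facet* is a face of dimension $n-1$. We identify a face $f$ with its set of $|f|$ vertices.

Let $\Omega_f$ be the union of the elements containing $f$, let $h_f$ be the largest of their diameters, and let $\lambda_a$ be the piecewise linear hat function of a vertex $a$. The elements at a vertex are bounded in number and comparable in size. Since $\Omega$ is Lipschitz, any two elements containing $f$ are joined by a chain of such elements in which neighbours share a facet.

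We consider $\mathbb R^m$-valued functions, with essential boundary conditions of the following type.

**(A1)** Each boundary facet $F$ is assigned a subspace $X_F\subset\mathbb R^m$, taken from a fixed finite family.

Thus $X_F=\{0\}$ is a Dirichlet condition and $X_F=\mathbb R^m$ is a natural one. With $\mathcal P_p$ denoting the polynomials of total degree at most $p$, set
$$V_p=\{u\in C(\bar\Omega)^m:\ u|_K\in\mathcal P_p^m\ \ \forall K\in\mathcal T,\ \ u(x)\in X_F\ \ \forall x\in F\subset\partial\Omega\}.$$
The second order problem is
$$u_p\in V_p:\qquad \mathcal A(u_p,v)=\mathcal F(v)\qquad\forall v\in V_p. \tag{2.1}$$
Here $\mathcal A$ is a symmetric integral form in $u$ and $\nabla u$, with piecewise constant coefficients, and $\mathcal A(u,u)$ is equivalent to the square of the $H^1(\Omega)$ norm $\|u\|_1$.

We count arithmetic operations on complex numbers at unit cost. Throughout, $p\ge2$ and $N=p^n|\mathcal T|$. Operators are viewed as maps between spaces and their duals, and $T$ denotes the transpose. The linear elements are handled by any standard method:

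**(A2)** A symmetric positive definite operator $B_{\rm lin}:V_1'\to V_1$ is available, such that $\langle B_{\rm lin}^{-1}u,u\rangle\simeq\|u\|_1^2$ on $V_1$. One application costs at most $W_0$ operations.

The constants hidden in $\lesssim$, $\simeq$ and $O(\cdot)$ may depend on $n$, $m$, $\Omega$, shape regularity, the bilinear forms, the family in (A1) and the constants in (A2). They never depend on $p$ or on the mesh size.

We use the standard identity for additive preconditioners [25]. Let the operators $B_i$ be symmetric positive definite, and let the ranges of the linear maps $R_i$ span the whole space. Then $B=\sum_iR_iB_iR_i^T$ is invertible and
$$\langle B^{-1}u,u\rangle=\min\Big\{\sum_i\langle B_i^{-1}v_i,v_i\rangle:\ u=\sum_iR_iv_i\Big\}. \tag{2.2}$$

For the fourth order problem we adopt the setting of [4]. Let $\Omega\subset\mathbb R^2$ be simply connected. Its boundary edges are divided into clamped, simply supported and free parts $\Gamma_c,\Gamma_s,\Gamma_f$, and $\Gamma_{cs}=\bar\Gamma_c\cup\bar\Gamma_s$ is nonempty. Let $H^2_\Gamma$ consist of the $v\in H^2(\Omega)$ with $v=0$ on $\Gamma_{cs}$ and $\partial_nv=0$ on $\Gamma_c$.

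Let $a(\cdot,\cdot)$ be a bounded, symmetric, nonnegative integral form on $H^1(\Omega)^2$ with piecewise constant coefficients, such that $a(\nabla v,\nabla v)\gtrsim\|v\|_{H^2}^2$ on $H^2_\Gamma$. The Kirchhoff plate is the main example. The Morgan–Scott space $W^p$ consists of all piecewise polynomials of degree at most $p$ in $H^2_\Gamma$, and the discrete problem is
$$w_p\in W^p:\qquad a(\nabla w_p,\nabla v)=\mathcal F(v)\qquad\forall v\in W^p. \tag{2.3}$$

Let $\tilde W^p$ be the scalar $C^0$ space of degree $p$ vanishing on $\Gamma_{cs}$. Let $\Theta^{p-1}$ be the vector $C^0$ space of degree $p-1$ with $\theta=0$ on $\Gamma_c$ and $t\cdot\theta=0$ on $\Gamma_s$, where $t$ is the unit tangent. Both spaces satisfy (A1). We assume that $\mathcal F$ is defined on $\tilde W^p$, and write $\|\mathcal F\|_*$ for its norm dual to $\|\nabla\cdot\|_{L^2}$ on that space.

If $\Gamma_{cs}$ has $\nu$ components, let $\Gamma_f^{(1)},\dots,\Gamma_f^{(\nu-1)}$ be all but one of the free arcs separating them. Define
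$$\mathcal D\theta=\Big(\operatorname{rot}\theta,\ \Big(\int_{\Gamma_f^{(i)}}t\cdot\theta\,ds\Big)_{i=1}^{\nu-1}\Big),\qquad \mathcal Q=\mathcal D\,\Theta^{p-1}\subset L^2(\Omega)\times\mathbb R^{\nu-1},$$
$$\beta=\inf_{0\ne r\in\mathcal Q}\ \sup_{0\ne\theta\in\Theta^{p-1}}\frac{(\mathcal D\theta,r)}{\|r\|\,\|\theta\|_1}.$$
At each vertex interior to $\Omega$ or to $\Gamma_c$, form the sum of $|\sin(\vartheta+\vartheta')|$ over pairs of consecutive angles $\vartheta,\vartheta'$. The smallest nonzero sum is denoted by $\xi_{\mathcal T}$. It is small only if some vertex is nearly singular.

**Lemma 2.1** ([4, Theorem 4.2, Lemma 4.3 and Corollary A.5]). *Let $p\ge5$. The kernel of $\mathcal D$ in $\Theta^{p-1}$ is $\nabla W^p$, and $\beta\gtrsim\xi_{\mathcal T}$. The equations*
$$(\nabla z,\nabla v)=\mathcal F(v)\qquad\forall v\in\tilde W^p, \tag{2.4a}$$
$$a(\theta,\psi)+(r,\mathcal D\psi)=(\nabla z,\psi)\quad\forall\psi\in\Theta^{p-1},\qquad \mathcal D\theta=0, \tag{2.4b}$$
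$$(\nabla w,\nabla v)=(\theta,\nabla v)\qquad\forall v\in\tilde W^p \tag{2.4c}$$
*have a unique solution $(z,\theta,r,w)\in\tilde W^p\times\Theta^{p-1}\times\mathcal Q\times\tilde W^p$. It satisfies $w=w_p$ and $\theta=\nabla w_p$.*

## 3. The case of a single simplex

The main idea already appears for one polynomial on one simplex. We include a weight, because the general case will be reduced to this one.

Fix a simplex $S\subset\mathbb R^d$, $d\ge1$, with vertices $a_0,\dots,a_d$ and barycentric coordinates $\mu_0,\dots,\mu_d$. Let $\omega=\prod_i\mu_i^{\alpha_i}$ with integers $\alpha_i\ge0$, and set
$$\|v\|_\omega^2=\int_S\omega|v|^2,\qquad \|v\|_{1,\omega}^2=\|v\|_\omega^2+\|\nabla v\|_\omega^2 .$$
We work in $\mathcal P_q$ with $0\le q\le p$. In this section the constants depend only on $S$ and $\alpha$.

Let $\mathsf G:\mathcal P_q\to\mathcal P_q'$ be the mass operator, $\langle\mathsf Gv,v\rangle=\|v\|_\omega^2$. It is diagonal in a Jacobi basis, so it is easy to invert. To pass from $\mathsf G$ to the stiffness operator we must separate length scales without leaving $\mathcal P_q$. The operators
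$$Y_i=(x-a_i)\cdot\nabla,\qquad 0\le i\le d,$$
map $\mathcal P_q$ to itself and are suited to this purpose. Since $Y_i-Y_0=(a_0-a_i)\cdot\nabla$, we have
$$\sum_i|Y_iv|^2\simeq|\nabla v|^2\quad\text{pointwise on }S. \tag{3.1}$$

Write $x=a_i+t(\theta-a_i)$, with $0\le t\le1$ and $\theta$ in the facet opposite $a_i$. In these *ray coordinates*, $\mu_i=1-t$ and $Y_i=t\partial_t$. The measure $\omega\,dx$ becomes $t^k(1-t)^{\alpha_i}dt$ times a measure in $\theta$, where $k=d-1+|\alpha|-\alpha_i$. Integration by parts gives
$$\int_0^1t^{k}(1-t)^{\alpha_i}\,v\,t\partial_tv\,dt\ \ge\ -\frac{k+1}2\int_0^1t^k(1-t)^{\alpha_i}v^2\,dt .$$
Put $s_0=d+|\alpha|+1$ and $\kappa=s_0/2$. Then $Y_i+\kappa$ is accretive on $\mathcal P_q$, and therefore
$$((Y_i+\kappa)v,v)_\omega\ge0,\qquad \|(Y_i+s)^{-1}v\|_\omega\le\frac2s\|v\|_\omega\quad(s\ge s_0). \tag{3.2}$$

The operator $s(Y_i+s)^{-1}$ averages over a distance of order $1/s$ towards $a_i$. We apply two such averages for each vertex. Let $J=2(d+1)$, and let $i_1,\dots,i_J$ list each of $0,\dots,d$ twice. For $s\ge s_0$ define
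$$M_s=s^J\,(Y_{i_1}+s+1)^{-1}(Y_{i_2}+s+2)^{-1}\cdots(Y_{i_J}+s+J)^{-1}. \tag{3.3}$$

The shifts $1,\dots,J$ make $M_s$ *independent of the order of the list*. Indeed,
$$(Y_i+\tau+1)(Y_j+\tau)v=(x-a_i)^T\nabla^2v\,(x-a_j)+(\tau+1)(Y_i+Y_j)v+\tau(\tau+1)v$$
is symmetric in $i$ and $j$, so neighbouring indices in $M_s^{-1}$ may be exchanged.

Finally, let $s_\ell=2^\ell s_0$ and $L=\lceil2\log_2p\rceil$, and define
$$B_S=\sum_{\ell=0}^Ls_\ell^{-2}\,M_{s_\ell}\,\mathsf G^{-1}M_{s_\ell}^T. \tag{3.4}$$

**Theorem 3.1.** *For all $u\in\mathcal P_q$, we have $\langle B_S^{-1}u,u\rangle\simeq\|u\|_{1,\omega}^2$, uniformly in $q$ and $p$.*

By (2.2), the theorem is the combination of the next two lemmas.

**Lemma 3.2.** *If $v_0,\dots,v_L\in\mathcal P_q$ and $u=\sum_\ell M_{s_\ell}v_\ell$, then $\|u\|_{1,\omega}^2\lesssim\sum_\ell s_\ell^2\|v_\ell\|_\omega^2$.*

*Proof.* By (3.2) the operators $M_s$ are uniformly bounded. The Cauchy–Schwarz inequality then gives the estimate for $\|u\|_\omega$. By (3.1) it remains to bound $\|Y_iu\|_\omega$ for each $i$.

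Order the list in (3.3) so that $i_1=i_2=i$, and put $A=Y_i+\kappa$. Then
$$Y_iu=\sum_\ell\varphi_\ell(A)g_\ell,\qquad \varphi_\ell(\zeta)=\frac{s_\ell(\zeta-\kappa)}{(\zeta-\kappa+s_\ell+1)(\zeta-\kappa+s_\ell+2)}.$$
Here $g_\ell$ is obtained by applying the remaining $J-2$ normalised resolvents to $s_\ell v_\ell$. By (3.2), $\|g_\ell\|_\omega\le2^{J}s_\ell\|v_\ell\|_\omega$.

For $\operatorname{Re}\zeta\ge0$ put $y=|\zeta|+\kappa$. Since $s_\ell\ge2\kappa$, each factor in the denominator has modulus $\gtrsim y+s_\ell$. Hence $|\varphi_\ell(\zeta)|\lesssim\min(y/s_\ell,s_\ell/y)$, and so $\sum_\ell|\varphi_\ell(\zeta)|^2\lesssim1$.

The operator $-A$ generates a contraction semigroup on the complexification of $(\mathcal P_q,\|\cdot\|_\omega)$. By the Sz.-Nagy dilation theorem [24, Chapter I], there is a self-adjoint operator $H$ on a larger Hilbert space such that $e^{-tA}$ is the compression of $e^{-\mathrm itH}$ for all $t\ge0$. Each $\varphi_\ell$ is the Laplace transform of an integrable function, so $\varphi_\ell(A)$ is the compression of $\varphi_\ell(\mathrm iH)$. The spectral theorem now gives
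$$\Big\|\sum_\ell\varphi_\ell(A)g_\ell\Big\|_\omega^2\le\sup_{\tau\in\mathbb R}\sum_\ell|\varphi_\ell(\mathrm i\tau)|^2\ \sum_\ell\|g_\ell\|_\omega^2\lesssim\sum_\ell s_\ell^2\|v_\ell\|_\omega^2.\qquad\square$$

**Lemma 3.3.** *Every $u\in\mathcal P_q$ can be written as $u=\sum_\ell M_{s_\ell}v_\ell$ with $v_\ell\in\mathcal P_q$ and $\sum_\ell s_\ell^2\|v_\ell\|_\omega^2\lesssim\|u\|_{1,\omega}^2$.*

*Proof.* Expanding the differential operator $M_s^{-1}$ gives $\|M_s^{-1}v\|_\omega\lesssim\sum_{j=0}^Js^{-j}\|\nabla^jv\|_\omega$. It therefore suffices to find $u_\ell\in\mathcal P_q$ with
$$u=\sum_{\ell=0}^Lu_\ell,\qquad \sum_{\ell=0}^L\sum_{j=0}^Js_\ell^{2-2j}\|\nabla^ju_\ell\|_\omega^2\lesssim\|u\|_{1,\omega}^2, \tag{3.5}$$
and to take $v_\ell=M_{s_\ell}^{-1}u_\ell$.

**Step 1.** For $\psi\in C_c^\infty(\operatorname{int}S)$ and $0\le t\le\frac12$, set
$$T_t^\psi g(x)=\int_S\psi(y)\,g((1-t)x+ty)\,dy. \tag{3.6}$$
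This operator preserves $\mathcal P_q$. For $t>0$, integration by parts in $y$ gives
$$\partial_jT_t^\psi g=-\frac{1-t}t\,T_t^{\partial_j\psi}g. \tag{3.7}$$

Fix $\eta\in C_c^\infty(\operatorname{int}S)$ with integral one, and let $U(t)=T_t^\eta u$, so that $U(0)=u$. With $t_\ell=1/s_\ell$, define
$$u_0=U(t_0)-t_0U'(t_0),\qquad u_\ell=\int_{I_\ell}t\,U''(t)\,dt\quad(1\le\ell\le L),$$
where $I_\ell=(t_\ell,t_{\ell-1})$ for $\ell<L$ and $I_L=(0,t_{L-1})$. Each $u_\ell$ belongs to $\mathcal P_q$, and their sum is $u$ by Taylor's formula.

**Step 2.** One integration by parts in $y$ gives
$$tU''(t)(x)=-\sum_k\int_S\operatorname{div}_y\big[\eta(y)(y-x)(y-x)_k\big]\,(\partial_ku)((1-t)x+ty)\,dy.$$
Expand the kernel in powers of $x$. Then $tU''(t)$ is a finite sum of terms $\pi(x)\,T_t^\psi\partial_ku$, where $\pi$ is a fixed monomial and $\psi$ is a fixed function with integral zero.

By (3.7), there is a finite set $\Psi\subset C_c^\infty(\operatorname{int}S)$ of functions with integral zero such that
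$$t^j\|\nabla^j(tU''(t))\|_\omega\lesssim\Sigma(t):=\sum_{\psi\in\Psi}\|T_t^\psi\nabla u\|_\omega,\qquad 0\le j\le J.$$

**Step 3.** The Cauchy–Schwarz inequality now gives
$$s_\ell^{2-2j}\|\nabla^ju_\ell\|_\omega^2\lesssim\int_{I_\ell}\Sigma(t)^2\,\frac{dt}t \tag{3.8}$$
for $1\le\ell<L$ and $0\le j\le J$, and also for $\ell=L$ and $j=0$.

For the remaining cases we use Markov's inequality $\|\nabla v\|_\omega\lesssim q^2\|v\|_\omega$ on $\mathcal P_q$. It follows from (3.1) by applying, along each ray, the univariate inequality $\|g'\|\lesssim q^2\|g\|$ in $L^2$ with a fixed Jacobi weight [14, Chapter 8]. Since $s_L\ge p^2$, estimate (3.8) holds for $\ell=L$ and all $j\le J$.

By Lemma A.1, the right-hand sides of (3.8) sum to at most a multiple of $\|\nabla u\|_\omega^2$. Finally, $u_0$ is a finite sum of fixed polynomials times terms $T_{t_0}^\psi u$ and $T_{t_0}^\psi\partial_ku$, with $t_0$ fixed. By (3.7) and Lemma A.1, its derivatives up to order $J$ are bounded by a multiple of $\|u\|_{1,\omega}$. This proves (3.5). $\square$

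## 4. General meshes

The averages of Section 3 do not preserve continuity between elements, so they cannot be applied element by element. We first split $V_p$ into subspaces, each described by a single polynomial on a reference simplex. These subspaces are those of the bubble transform of Falk and Winther [16].

### 4.1. Local spaces

For a face $f$ with $|f|\le n$, let
$$S_f=\Big\{(x_a)_{a\in f}:\ x_a\ge0,\ \ \rho_f(x):=1-\sum_{a\in f}x_a\ge0\Big\},\qquad \gamma_f=\rho_f^{\,n-|f|}.$$
For an element $f$, let $S_f$ be the $n$-simplex with barycentric coordinates $(x_a)_{a\in f}$, and let $\gamma_f=1$. In both cases put
$$b_f=\prod_{a\in f}x_a,\qquad \omega_f=b_f^2\gamma_f,\qquad \|w\|_f^2=\int_{S_f}\gamma_f|w|^2.$$

Let $X_f$ be the intersection of the spaces $X_F$ over all boundary facets $F\supset f$, or $\mathbb R^m$ if there are none. Let $\Pi_f$ be the orthogonal projection onto $X_f$. Then $X_g\subset X_f$ whenever $g\subset f$. Since the family in (A1) is finite,
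$$|(I-\Pi_f)y|\lesssim\sum_{f\subset F\subset\partial\Omega}|(I-\Pi_F)y|,\qquad y\in\mathbb R^m. \tag{4.1}$$

For an $X_f$-valued polynomial $v$ of degree at most $p-|f|$ on $S_f$, define
$$R_fv=(b_fv)\big((\lambda_a)_{a\in f}\big)\ \text{ on }\Omega_f,\qquad R_fv=0\ \text{ elsewhere}.$$
If $p<|f|$, then only $v=0$ is allowed. The function $R_fv$ is continuous and vanishes on every face that does not contain $f$. Hence $R_fv\in V_p$.

For a union $D$ of elements we use the scaled norm
$$|||u|||_D^2=\sum_{K\subset D}\big(h_K^{-2}\|u\|_{L^2(K)}^2+\|\nabla u\|_{L^2(K)}^2\big),$$
and omit the subscript when $D=\Omega$.

**Lemma 4.1.** $|||R_fv|||^2\simeq h_f^{n-2}\|v\|_{1,\omega_f}^2$.

*Proof.* Let $w=b_fv$. For each element $K\supset f$, the map $(\lambda_a)_{a\in f}$ carries Lebesgue measure on $K$ to a fixed multiple of $|K|\gamma_f\,dx$. Shape regularity then gives
$$|||R_fv|||^2\simeq h_f^{n-2}(\|w\|_f^2+\|\nabla w\|_f^2).$$

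For each fixed $k\ge0$, Hardy's inequalities on $(\frac12,1)$ imply
$$\int_0^1\frac{t^kg^2}{(1-t)^2}\lesssim\int_0^1t^k(g^2+g'^2)\ \ \text{ if }g(1)=0,\qquad \int_0^1t^kg^2\lesssim\int_0^1t^k(1-t)^2(g^2+g'^2). \tag{4.2}$$
Apply the first to $w$ and the second to $v$, in ray coordinates about the vertex $x_a=1$. This gives
$$\|w/x_a\|_f\lesssim\|w\|_f+\|\nabla w\|_f,\qquad \|w/x_a\|_f\lesssim\|v\|_{1,\omega_f}.$$
Both directions of the lemma now follow from $\nabla w=b_f\nabla v+\sum_{a\in f}(w/x_a)\nabla x_a$. $\square$

The next lemma is a form of the bubble transform [16]. We give a direct proof, since we need boundary conditions of type (A1) and constants that are uniform over meshes.

**Lemma 4.2.** *Every $u\in V_p$ can be written as $u=\sum_fR_fv_f$ with $\sum_f|||R_fv_f|||^2\lesssim|||u|||^2$.*

*Proof.* Each estimate for a face $f$ involves only the patch $D_f=\bigcup_{a\in f}\Omega_a$. We state these estimates after rescaling so that $h_f=1$.

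Until the last step, all faces have at most $n$ vertices. We also admit $g=\emptyset$, with $S_\emptyset$ a point, $\rho_\emptyset=1$ and $\|\cdot\|_\emptyset=|\cdot|$. If $g\subset f$, we identify $S_g$ with the subset $\{x_a=0\ \forall a\in f\setminus g\}$ of $S_f$. A function on $S_g$ is also regarded as a function on $S_f$ that depends on fewer variables. For such functions $\|\cdot\|_f\simeq\|\cdot\|_g$.

**Step 1.** For an element $K\supset g$, define
$$A_{g,K}u(x)=\frac1{|K|}\int_Ku\Big(\sum_{a\in g}x_a\,a+\rho_g(x)\,y\Big)dy,\qquad x\in S_g. \tag{4.3}$$
This is a polynomial of degree at most $p$. It coincides with $u|_g$ where $\rho_g=0$. Moreover, $(A_{f,K}u)|_{S_g}=A_{g,K}u$ for $g\subset f\subset K$.

Choose an element $K_f\supset f$ for each $f$. Put $\Phi_f=\Pi_fA_{f,K_f}u$ and $\Phi_\emptyset=0$. Since $u$ takes values in $X_f$ on $f$, the polynomial $\Phi_f$ also coincides with $u|_f$ where $\rho_f=0$. Hence, for $g\subsetneq f$,
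$$E_{f,g}=(\Phi_g-\Phi_f|_{S_g})/\rho_g$$
is an $X_f$-valued polynomial of degree at most $p-1$ on $S_g$. For $g\ne\emptyset$ its numerator equals
$$\Pi_g(A_{g,K_g}u-A_{g,K_f}u)-\Pi_f(I-\Pi_g)A_{g,K_f}u.$$

Write $[Z]_g=\|Z\|_g+\|\rho_g\nabla Z\|_g$. Lemma A.2 and the identity $\rho\nabla E=\nabla(\rho E)-E\nabla\rho$ give
$$\|\Phi_f\|_f+\|\nabla\Phi_f\|_f+[E_{f,g}]_g\lesssim|||u|||_{D_f}. \tag{4.4}$$
This also holds for $g=\emptyset$, where $-E_{f,g}$ is a projection of the mean of $u$ over $K_f$.

**Step 2.** Starting from $Z_\emptyset=U_\emptyset=0$, define recursively
$$Z_f=\sum_{g\subsetneq f}(-1)^{|f|-|g|+1}(Z_g+E_{f,g}),\qquad U_f=\Phi_f+\rho_fZ_f.$$
Then $U_f$ is $X_f$-valued, has degree at most $p$, and coincides with $u|_f$ where $\rho_f=0$. We claim that
$$U_f|_{S_g}=U_g\qquad\text{for all }g\subset f. \tag{4.5}$$

Assume this for all proper subfaces of $f$. The terms $Z_g+E_{f,g}=(U_g-\Phi_f|_{S_g})/\rho_g$ are then compatible under restriction. On $x_a=0$, the terms for $g$ and $g\cup\{a\}$ cancel, and only the term for $f\setminus\{a\}$ survives. Hence $U_f=U_{f\setminus\{a\}}$ there, which proves (4.5).

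Since $\rho_f\le\rho_g$ on $S_f$, we have $[Z]_f\lesssim[Z]_g$ for functions $Z$ on $S_g$. Induction and (4.4) give $[Z_f]_f\lesssim|||u|||_{D_f}$. Therefore
$$\|U_f\|_f+\|\nabla U_f\|_f\lesssim|||u|||_{D_f}. \tag{4.6}$$

**Step 3.** Let $w_f=\sum_{g\subset f}(-1)^{|f|-|g|}U_g$. By (4.5), $w_f$ vanishes on $x_a=0$ for each $a\in f$. Thus $w_f=b_fv_f$ for an admissible polynomial $v_f$. By (4.6), $|||R_fv_f|||\lesssim|||u|||_{D_f}$.

Möbius inversion gives $\sum_{g\subset f}w_g=U_f$. Hence $\sum_{|g|\le n}R_gv_g$ agrees with $u$ on every facet. The remainder vanishes on the boundary of every element, so it has the form $\sum_KR_Kv_K$. It is bounded by the triangle inequality. Since the patches $D_f$ have bounded overlap, the lemma follows. $\square$

### 4.2. The preconditioner

Let $B_f$ be the operator (3.4) for the simplex $S_f$, the weight $\omega_f$ and the degree $q=p-|f|$. It acts componentwise in an orthonormal basis of $X_f$. Only $n+1$ different pairs of simplex and weight occur.

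> **Algorithm 4.1** (action of $B$ on a residual $r\in V_p'$).
>
> 1. Apply $B_{\rm lin}$ to the restriction of $r$ to $V_1$, and call the result $u_{\rm lin}$.
> 2. For each face $f$ with $|f|\le p$, compute $v_f=h_f^{2-n}B_fR_f^Tr$ from (3.3) and (3.4).
> 3. Return $Br=u_{\rm lin}+\sum_fR_fv_f$.

**Theorem 4.3.** *Assume* (A1) *and* (A2). *Then $B$ is symmetric positive definite, and*
$$\langle B^{-1}u,u\rangle\simeq\|u\|_1^2\qquad\forall u\in V_p,$$
*uniformly in the mesh size and the degree.*

*Proof.* By (2.2), (A2), Theorem 3.1 and Lemmas 4.1 and 4.2, the operator $B$ is invertible and
$$\langle B^{-1}u,u\rangle\simeq\min\Big\{\|u_{\rm lin}\|_1^2+\sum_f|||R_fv_f|||^2:\ u=u_{\rm lin}+\sum_fR_fv_f,\ \ u_{\rm lin}\in V_1\Big\}.$$
The sets $\Omega_f$ have bounded overlap, so this minimum is $\gtrsim\|u\|_1^2$.

For the converse, let $\bar u_a$ be the mean of $u$ over $\Omega_a$, and take the Clément-type interpolant $u_{\rm lin}=\sum_a\lambda_a\Pi_a\bar u_a\in V_1$. On each boundary facet $F\ni a$, the function $(I-\Pi_F)u$ vanishes. The trace and Poincaré inequalities on $\Omega_a$, together with (4.1), therefore give
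$$\|u-\Pi_a\bar u_a\|_{L^2(\Omega_a)}\lesssim h_a\|\nabla u\|_{L^2(\Omega_a)}.$$
Since $u-u_{\rm lin}=\sum_a\lambda_a(u-\Pi_a\bar u_a)$, we obtain $\|u_{\rm lin}\|_1+|||u-u_{\rm lin}|||\lesssim\|u\|_1$. Now apply Lemma 4.2 to $u-u_{\rm lin}$. $\square$

## 5. Implementation and operation counts

We store a polynomial of degree $q$ on a simplex by its coefficients $c_\delta$ in the Bernstein basis $\frac{q!}{\delta!}\mu^\delta$, $|\delta|=q$. Continuity in $V_p$ means that neighbouring elements share the coefficients on their common face. Functionals, including the load $\mathcal F$, are given by their values on this basis.

By the transposition principle [12, Chapter 13], the transpose of a linear algorithm has the same cost, up to the sizes of its input and output.

**Lemma 5.1.** *One application of $B$ costs $W_0+O(N\log^3p)$ operations. One application of the stiffness operator of $\mathcal A$ costs $O(N\log p)$ operations. Apart from $B_{\rm lin}$, these counts include all setup.*

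*Proof.* **Step 1: the maps $R_f$.** Multiplication by $b_f$ is an index shift followed by a diagonal scaling. Let $|f|\le n$ and $K\supset f$. By the multinomial theorem, the coefficient of $R_fv$ on $K$ with index $\delta$ is the coefficient of $b_fv$ with index $\big((\delta_a)_{a\in f},\sum_{a\notin f}\delta_a\big)$. Thus $R_f$ costs $O(p^n)$ operations for every face.

**Step 2: the averages.** The rules for differentiation and degree elevation show that $Y_iv$ has coefficients $\sum_{j\ne i}\delta_j(c_\delta-c_{\delta-e_j+e_i})$. Hence $(Y_i+s)v=g$ is solved by one sweep in decreasing order of $\delta_i$:
$$c_\delta=\frac{g_\delta+\sum_{j\ne i}\delta_j\,c_{\delta-e_j+e_i}}{s+q-\delta_i}.$$
So $M_s$ costs $O(p^d)$ operations on a $d$-simplex.

**Step 3: the inverse mass operator.** Let $\sigma_j=\mu_0+\dots+\mu_j$. An orthogonal basis of $\mathcal P_q$ for the weight $\omega$ is [15]
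$$\Psi_k=\prod_{j=1}^d\sigma_j^{k_j}P_{k_j}^{(\hat\alpha_j,\alpha_j)}\Big(\frac{2\mu_j}{\sigma_j}-1\Big),\qquad \hat\alpha_j=j-1+\sum_{0\le i<j}\alpha_i+2\sum_{1\le i<j}k_i,\qquad |k|\le q,$$
where $P^{(\cdot,\cdot)}_{k}$ denotes a Jacobi polynomial. Then $\mathsf G^{-1}=\mathsf P\Delta^{-1}\mathsf P^T$. Here $\mathsf P$ converts from this basis to the Bernstein basis, and $\Delta$ is the diagonal matrix of squared norms, whose entries are read from a table of factorials.

To apply $\mathsf P$, we must expand $\sum_kc_k\Psi_k\sigma_d^{q-|k|}$ in the monomials $\mu^\delta$. For fixed $k_1,\dots,k_{d-1}$, the sum over $k_d$ involves a binary form in $(\sigma_{d-1},\mu_d)$, which we expand in monomials. The coefficient of each power of $\mu_d$ is then a sum of the same kind in dimension $d-1$. In total there are $O(p^{d-1})$ univariate expansions.

A univariate Jacobi expansion of length $O(p)$ is converted to monomials in $O(p\log^2p)$ operations [9]. One halves the sum recursively and multiplies the $2\times2$ transfer matrices of the three-term recurrence by FFT. One more convolution makes the result homogeneous. Thus $\mathsf G^{-1}$ costs $O(p^d\log^2p)$ operations.

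There are $O(\log p)$ levels and $O(|\mathcal T|)$ faces, and $d\le n$. This proves the count for $B$.

**Step 4: the stiffness operator.** Gradients are computed by differencing coefficients. After diagonal scaling, the element mass matrix has entries $\int_K\lambda^{\delta+\delta'}$. These are explicit and depend only on $\delta+\delta'$. Multiplication by this matrix is therefore an $n$-dimensional convolution of size $O(p^n)$, which costs $O(p^n\log p)$ operations. $\square$

### 5.1. Lagrange elements

**Theorem 5.2.** *Assume* (A1) *and* (A2), *and let $n\ge2$, $p\ge2$ and $0<\epsilon\le\frac12$. A function $\tilde u\in V_p$ with $\|\tilde u-u_p\|_1\le\epsilon\|u_p\|_1$, where $u_p$ solves* (2.1), *can be computed in*
$$O\big((N\log^3p+W_0)\log(1/\epsilon)\big)$$
*operations.*

*Proof.* By Theorem 4.3, the conjugate gradient method preconditioned by $B$ and started from zero needs $O(\log(1/\epsilon))$ steps. Lemma 5.1 bounds the cost of each step. $\square$

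On meshes obtained by uniform refinement, a standard multilevel method gives $W_0=O(|\mathcal T|)$. For scalar problems on arbitrary shape regular meshes, the $H^1$ matrix on $V_1$ is spectrally equivalent to a sparse, symmetric, diagonally dominant matrix. The randomised method of [23] then gives $W_0=O(|\mathcal T|\log^c|\mathcal T|)$ for an absolute constant $c$, with a setup cost of the same form. In both cases the total cost is optimal up to logarithms, since the output has about $N$ entries.

### 5.2. Morgan–Scott elements

**Theorem 5.3.** *In the setting of* (2.3), *let $p\ge5$, $\xi_{\mathcal T}\ge\xi_*>0$ and $0<\epsilon\le\frac12$. Assume* (A2) *for the boundary conditions of $\tilde W^p$ and of $\Theta^{p-1}$. Then functions $\tilde w\in\tilde W^p$ and $\tilde\theta\in\Theta^{p-1}$ with*
$$\|\tilde w-w_p\|_1+\|\tilde\theta-\nabla w_p\|_1\le\epsilon\|\mathcal F\|_*$$
*can be computed in $O\big((N\log^3p+W_0)\log(1/\epsilon)\big)$ operations, where the constant also depends on $\xi_*$. No basis of $W^p$ or of $\mathcal Q$ is used.*

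*Proof.* Problems (2.4a) and (2.4c) are covered by Theorem 5.2.

For (2.4b), let $B$ be the preconditioner for $\Theta^{p-1}$, and let $\mathsf A$ be the operator of $a(\cdot,\cdot)$. On $\Theta^{p-1}\times\mathcal Q$ define
$$\mathcal K(\theta,r)=\big(B(\mathsf A\theta+\mathcal D^Tr),\ \mathcal D\theta\big).$$
This operator is self-adjoint in the inner product $\langle B^{-1}\theta,\psi\rangle+(r,r')$. By Theorem 4.3, the associated norm is equivalent to $\|\theta\|_1+\|r\|$.

By Lemma 2.1, the form $a(\cdot,\cdot)$ is coercive on the kernel of $\mathcal D$, and $\beta\gtrsim\xi_*$. The operator $\mathcal D$ is bounded by the trace theorem. Brezzi's theorem therefore bounds both $\mathcal K$ and $\mathcal K^{-1}$, independently of the mesh size and the degree. Consequently, preconditioned MINRES reaches a relative error $\epsilon'$ in $O(\log(1/\epsilon'))$ steps [19].

Start MINRES from zero. The second component of every iterate is then a combination of vectors $\mathcal D\psi$, so it lies in $\mathcal Q$. It is stored as a discontinuous piecewise polynomial together with $\nu-1$ numbers. Each step needs one application of $B$ and a bounded number of differentiations, mass matrix products and boundary integrals. The right-hand sides of (2.4b) and (2.4c) are formed in the same way. Lemma 5.1 bounds the cost of all these operations.

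Now solve the three problems in turn, each to relative error $\epsilon'$. The solution $\theta$ of (2.4b) depends boundedly on $\nabla z\in L^2$, and the solution $w$ of (2.4c) depends boundedly on $\theta\in L^2$. Since $\|\nabla z\|_{L^2}=\|\mathcal F\|_*$, the accumulated error is $\lesssim\epsilon'\|\mathcal F\|_*$. Take $\epsilon'$ to be a small fixed multiple of $\epsilon$, and use Lemma 2.1 to identify $w=w_p$ and $\theta=\nabla w_p$. $\square$

**Remark 5.4.** The condition number bound of Theorem 4.3 does not depend on the basis or on fast transforms. With classical univariate conversions in Step 3 of Lemma 5.1, and sum factorisation [1] in Step 4, both theorems hold with $Np\log p$ in place of $N\log^3p$.

## 6. Conclusion

Algorithm 4.1 preconditions the $C^0$ finite element space uniformly in the mesh size and the degree, in every dimension, at a cost of $O(p^n\log^3p)$ operations per element. Combined with the reduction of [4], it gives a solver of the same complexity for the $H^2$-conforming Morgan–Scott approximation.

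The closest earlier work is that of Falk and Winther [16] and of Hu and Winther [18]. The local spaces of Section 4.1, the averages (4.3) and the corrections in Lemma 4.2 follow the bubble transform of [16]. In [18], that transform is combined with Jacobi polynomials to obtain frames that are well conditioned in $L^2$. What was missing is a fast, uniform treatment of the local $H^1$ problems, and Theorem 3.1 supplies it. Degree-preserving averages such as (3.6) are familiar from polynomial lifting theorems [5, 20], and the sum (3.4) is modelled on the multilevel preconditioner of Bramble, Pasciak and Xu [10]. To our knowledge, the use of the resolvent products (3.3) in place of coarse spaces is new.

The counts are for exact arithmetic. We have not analysed rounding errors or carried out numerical experiments. The Bernstein basis is exponentially ill-conditioned in $p$, so a floating point implementation at very high degree would need extended precision or another representation of the same operators. Theorem 5.3 is also confined to the plane, and it inherits from [4] the dependence on nearly singular vertices.

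## Appendix A. Properties of the averaging operators

The first lemma uses the notation of Section 3.

**Lemma A.1.** *Let $\psi\in C_c^\infty(\operatorname{int}S)$, and define $T_t^\psi$ by* (3.6). *Then $\|T_t^\psi g\|_\omega\lesssim\|g\|_\omega$ for $0<t\le\frac12$. If $\int\psi=0$, then also*
$$\int_0^{1/2}\|T_t^\psi g\|_\omega^2\,\frac{dt}t\lesssim\|g\|_\omega^2.$$
*The constants depend only on $S$, $\alpha$ and $\psi$.*

*Proof.* Let $x\in S$, $y\in\operatorname{supp}\psi$ and $z=(1-t)x+ty$. Since $(1-t)\mu_i(x)=\mu_i(z)-t\mu_i(y)$, we have
$$(1-t)^{|\alpha|/2}\omega(x)^{1/2}=\omega(z)^{1/2}(1-e),\qquad 1-e=\prod_i\Big(1-\frac{t\mu_i(y)}{\mu_i(z)}\Big)^{\alpha_i/2}.$$

Put $\mu_*(z)=\min_i\mu_i(z)$. There is $c>0$, depending on $\psi$, such that $\mu_*(z)\ge ct$. Hence $0\le e\le1$ and
$$e\lesssim\chi_t(z):=\frac t{\mu_*(z)}\,\mathbf 1_{\{\mu_*(z)\ge ct\}}.$$

Let $\phi=\omega^{1/2}g$, extended by zero to $\mathbb R^d$. Then
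$$(1-t)^{|\alpha|/2}\,\omega^{1/2}\,T_t^\psi g=T_t^\psi\phi-\int_S\psi(y)\,e\,\phi(z)\,dy. \tag{A.1}$$
For fixed $y$, the map $x\mapsto z$ has Jacobian at least $2^{-d}$. Minkowski's inequality thus gives the first claim. It also bounds the $L^2(S)$ norm of the last term in (A.1) by a multiple of $\|\chi_t\phi\|_{L^2}$. Since $\int_0^\infty\chi_t(z)^2\,dt/t=1/(2c^2)$, that term satisfies the second claim.

The function $T_t^\psi\phi$ is a dilation, by the factor $1-t$, of the function with Fourier transform $\hat\psi(-t\xi)\hat\phi(\xi)$. If $\hat\psi(0)=0$, then $\int_0^\infty|\hat\psi(-t\xi)|^2dt/t$ is bounded uniformly in $\xi$. Plancherel's theorem completes the proof. $\square$

The second lemma uses the notation of Section 4.

**Lemma A.2.** *Let $g$ be a face with $1\le|g|\le n$, rescaled so that $h_g=1$. For $u\in V_p$ and elements $K,K'\supset g$, each of the quantities*
$$\|A_{g,K}u\|_g,\qquad \|\nabla A_{g,K}u\|_g,\qquad \Big\|\frac{A_{g,K}u-A_{g,K'}u}{\rho_g}\Big\|_g,\qquad \Big\|\frac{(I-\Pi_g)A_{g,K}u}{\rho_g}\Big\|_g$$
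*is $\lesssim|||u|||_{\Omega_g}$.*

*Proof.* Write $\rho=\rho_g$. Let $g^*$ be the face of $K$ opposite $g$, which has $k=n+1-|g|\ge1$ vertices. Parametrise $K$ by
$$z(x,\theta)=\sum_{a\in g}x_aa+\rho(x)\theta,\qquad x\in S_g,\ \theta\in g^*.$$
Lebesgue measure is proportional to $\rho^{k-1}dx\,d\theta$, and $\rho^{k-1}=\gamma_g$.

Let $\bar u_K(x)$ be the mean of $u(z(x,\theta))$ over $\theta\in g^*$. Since $\partial z/\partial x_a=a-\theta$, Jensen's inequality gives
$$\|\bar u_K\|_g+\|\nabla\bar u_K\|_g\lesssim|||u|||_K.$$

**Step 1.** For $x'\in S_g$, let $\tau_{x'}\phi(x)=\phi(x+\rho(x)x')$. Substituting $y=z(x',\theta)$ in (4.3) shows that $A_{g,K}u$ is the mean of $\tau_{x'}\bar u_K$ with respect to the measure $\rho(x')^{k-1}dx'$.

The map $x\mapsto x+\rho(x)x'$ sends $S_g$ into itself, has Jacobian $\rho(x')$, and multiplies $\rho$ by $\rho(x')$. Hence
$$\|\tau_{x'}\phi\|_g\le\rho(x')^{-k/2}\|\phi\|_g.$$
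We also have $|\nabla\tau_{x'}\phi|\lesssim|\tau_{x'}\nabla\phi|$, and
$$\frac{\tau_{x'}\phi-\phi}\rho=\int_0^1x'\cdot\tau_{tx'}\nabla\phi\,dt,\qquad\text{where }\rho(tx')\ge\rho(x').$$
Since $\rho^{k/2-1}$ is integrable on $S_g$, Minkowski's inequality yields
$$\|A_{g,K}u\|_g+\|\nabla A_{g,K}u\|_g+\|(A_{g,K}u-\bar u_K)/\rho\|_g\lesssim|||u|||_K. \tag{A.2}$$
This proves the first two bounds.

**Step 2.** Suppose that $K$ and $K'$ share a facet $F\supset g$. We claim that
$$\|(\bar u_K-\bar u_{K'})/\rho\|_g\lesssim|||u|||_{K\cup K'}. \tag{A.3}$$

If $F=g$, then $\gamma_g=1$ and the numerator vanishes where $\rho=0$. The first inequality in (4.2), applied along rays from the origin of $S_g$, gives (A.3).

If $F\ne g$, then $g^*\cap F$ is a facet of $g^*$. Let $\bar u_F(x)$ be the mean of $u(z(x,\theta))$ over $\theta\in g^*\cap F$. This function is the same for $K$ and $K'$. The trace and Poincaré inequalities on $g^*$ give
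$$|\bar u_K(x)-\bar u_F(x)|^2\lesssim\rho(x)^2\int_{g^*}|\nabla u(z(x,\theta))|^2d\theta.$$
Divide by $\rho^2$ and integrate against $\rho^{k-1}dx$. The same estimate holds on $K'$, and (A.3) follows.

Joining arbitrary elements $K,K'\supset g$ by a chain, and using (A.2) and (A.3), we obtain the third bound.

**Step 3.** Let $F\supset g$ be a boundary facet of an element $K''$. The function $(I-\Pi_F)u$ vanishes on $F$. The argument of Step 2, with zero in place of the neighbouring function, gives
$$\|(I-\Pi_F)\bar u_{K''}/\rho\|_g\lesssim|||u|||_{K''}.$$
By (A.2) and the third bound, $\|(I-\Pi_F)A_{g,K}u/\rho\|_g\lesssim|||u|||_{\Omega_g}$. Summing over $F$ and using (4.1) proves the fourth bound. $\square$
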